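\documentclass[11pt]{article}
\usepackage{times}
\usepackage{indentfirst}
\usepackage{amsthm,amsmath}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}

\newcommand{\E}{{\bf E}}
\renewcommand{\P}{{\bf P}}
\newcommand{\F}{\overline F}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{\centering\Large\rm
Lower limits for tails of random sums:\\
the critical constant and exact formulas}

\begin{abstract}
Let $S_\tau$ be the sum of an independent number $\tau$ of i.i.d.
non-negative random variables with distribution $F$ and mean $a$.
Denisov, Foss and Korshunov proved that the lower limit of
$\P\{S_\tau>x\}/\F(x)$ equals $\E\tau$ if $F$ is heavy-tailed and
$\P\{c\tau>x\}=o(\F(x))$ for some $c>a$. We bound this lower limit
with no condition on the tail of $\tau$, and reach the critical
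constant $c=a$ under an optimal moment condition. For regularly
varying, lognormal and Weibull $\tau$ we compute the lower limit for
every $F$, which gives a necessary and sufficient condition for it to
equal $\E\tau$. For arbitrary $\tau$ this formula may fail, and we
prove instead an identity involving truncated summands.

AMS classification: Primary 60E05; secondary 60F10

{\it Keywords:} Randomly stopped sum; Lower limit; Heavy tail;
Square-root threshold; Lindeberg's method
\end{abstract}

\bigskip
{\bf 1. Introduction.}
Consider non-negative i.i.d. random variables $\xi,\xi_1,\xi_2,\ldots$
with distribution $F$ such that $\F(x)=\P\{\xi>x\}>0$ for every $x$.
Let $\tau$ be a counting random variable, independent of them and not
identically zero. Write $S_n=\xi_1+\ldots+\xi_n$, $S_0=0$, and
$$
\ell=\liminf_{x\to\infty}\frac{\P\{S_\tau>x\}}{\F(x)}.
$$
We call $X\ge0$ {\it heavy-tailed} if $\E e^{\eps X}=\infty$ for every
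$\eps>0$.

Rudin \cite{Rudin} showed that $\ell\ge\E\tau$ always, and that
\begin{equation}\label{main}
\ell=\E\tau
\end{equation}
whenever $\E\xi^p=\infty$ and $\E\tau^p<\infty$ for some $p\ge1$; see
also \cite[Lemma 1 and Theorem 1]{DFK2}. This settles the case of
infinite means, so from now on $a=\E\xi<\infty$ and $\E\tau<\infty$.
For heavy-tailed $\xi$, equality (\ref{main}) was obtained in \cite{FK}
for $\tau=2$ and in \cite{DFK2} for light-tailed $\tau$. Denisov, Foss
and Korshunov \cite{DFK1} then proved it under the condition
\begin{equation}\label{old}
\P\{c\tau>x\}=o(\F(x))\quad\mbox{for some }c>a.
\end{equation}
Later work treats signed summands \cite{YWC} and dependent summands
\cite{YY}, and turns the lower limit into a limit for strong
subexponential $F$ \cite{DFK3}. As far as we know, (\ref{old}) and its
moment version \cite[Theorem 2]{DFK1}, which also requires $c>a$, have
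remained the best conditions for general heavy-tailed $F$. We begin
with the following improvement.

\begin{Theorem}\label{th1}
Let $\xi$ be heavy-tailed and put
$L(c)=\limsup_{x\to\infty}\P\{c\tau>x\}/\F(x)$.

{\rm(i)} For every $c>a$ we have $\ell\le\E\tau+L(c)$.

{\rm(ii)} If $\E e^{\lambda\sqrt\xi}=\infty$ for all $\lambda>0$, then
$\ell\le\E\tau+L(a)$.

{\rm(iii)} If $\E e^{\lambda\sqrt\xi}=\infty$ for some $\lambda>0$ and
$L(a)=0$, then {\rm(\ref{main})} holds.
\end{Theorem}

The main theorem of \cite{DFK1} is the case $L(c)=0$ of (i). Part (iii)
applies to lognormal $F$ and to Weibull $F$ with parameter at most
$1/2$. There the passage from $c>a$ to $c=a$ enlarges the admissible
tail of $\tau$ by an unbounded factor. The square root cannot be
replaced by any function of larger order (Example 1 in Section 7).

Beyond the square root, the fluctuations of $S_n$ matter, and we compare
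$S_\tau$ with another random sum. Let $\eta,\eta_1,\eta_2,\ldots$ be
non-negative i.i.d. random variables, independent of $\tau$ and
$\{\xi_n\}$, and let $T_n=\eta_1+\ldots+\eta_n$. For an integer $m\ge1$
consider the condition
\begin{equation}\label{match}
\E\eta^j=\E\xi^j<\infty\quad\mbox{for }1\le j<m.
\end{equation}
If $\E\xi^{m-1}<\infty$, it is met by some $\eta$ with finitely many
values, by Carath\'eodory's theorem. Theorem \ref{th1} follows from the
next result on taking $m=1$, $\eta\equiv c$ and $m=2$, $\eta\equiv a$.

\begin{Theorem}\label{th2}
Let $\xi$ be heavy-tailed, let {\rm(\ref{match})} hold, and put
$L=\limsup_{x\to\infty}\P\{T_\tau>x\}/\F(x)$. Then $\ell\le\E\tau+L$ in
each of the following cases:

{\rm(i)} $\E\xi^m<\E\eta^m$;

{\rm(ii)} $m\ge2$ and $\E\exp(\lambda\xi^{1-1/m})=\infty$ for all
$\lambda>0$;

{\rm(iii)} $m\ge2$, $\E\exp(\lambda\xi^{1-1/m})=\infty$ for some
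$\lambda>0$, and $L=0$.
\end{Theorem}

One would like to know $\ell$ exactly, and the natural candidate is
\begin{equation}\label{exact}
\ell=\E\tau+\liminf_{x\to\infty}\frac{\P\{a\tau>x\}}{\F(x)}.
\end{equation}
For the standard heavy-tailed laws of $\tau$, this formula or its
corrected form holds with no assumption on the tail of $F$. Recall that
$\tau$ is {\it intermediate regularly varying} if
$$
\lim_{\eps\downarrow0}\limsup_{x\to\infty}
\frac{\P\{\tau>(1-\eps)x\}}{\P\{\tau>x\}}=1.
$$

\begin{Theorem}\label{th3}
{\rm(i)} If $\tau$ is intermediate regularly varying, then
{\rm(\ref{exact})} holds.

{\rm(ii)} Let $\P\{\tau>x\}\sim e^{-g(x)}$, where $g$ is non-decreasing,
$g(x)/\ln x\to\infty$, and $g(x)/x^\beta$ is eventually non-increasing
for some $\beta\in(0,1)$. Take $m\ge2$ such that $g(x)=o(x^{1-1/m})$,
and a bounded $\eta$ satisfying {\rm(\ref{match})}. Then
\begin{equation}\label{exact2}
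\ell=\E\tau+\liminf_{x\to\infty}\frac{\P\{T_\tau>x\}}{\F(x)}.
\end{equation}
In particular, {\rm(\ref{exact})} holds if $g(x)=o(\sqrt x)$.
\end{Theorem}

Thus, for these $\tau$, equality (\ref{main}) holds {\it if and only if}
the lower limit on the right of (\ref{exact}), respectively
(\ref{exact2}), is zero. Part (ii) covers lognormal $\tau$ and Weibull
$\tau$ with any parameter in $(0,1)$. If no such $\eta$ exists, then
$\E\xi^{m-1}=\infty$ and Rudin's theorem gives (\ref{main}).

The closest earlier results are the asymptotics
$\P\{S_\tau>x\}\sim\E\tau\F(x)+\P\{a\tau>x\}$ of \cite{DFK3,OC}, which
assume regularity of both $F$ and $\tau$. The square-root threshold is
familiar from sampling at a heavy-tailed time \cite{AKS,FK0}.

For irregular $\tau$, formulas (\ref{exact}) and (\ref{exact2}) are
false in general (Example 2 in Section 7). The following identity needs
no regularity at all. Put $S_n^{[u]}=\sum_{i\le n}\min(\xi_i,u)$.

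\begin{Theorem}\label{th4}
Let $\xi$ or $\tau$ be heavy-tailed, $\delta\in(0,1)$ and
$h(x)=\delta x$. Then
$$
\liminf_{x\to\infty}
\frac{\P\{S_\tau>x\}}{\E\tau\F(x)+\P\{S_\tau^{[h(x)]}>x\}}=1.
$$
If all moments of $S_\tau$ are finite, the same holds with
$h(x)=x^\delta$.
\end{Theorem}

Consequently, $\ell-\E\tau$ lies between the lower and upper limits of
$\P\{S_\tau^{[h(x)]}>x\}/\F(x)$. We do not obtain an explicit criterion
for (\ref{main}) valid for all pairs $(F,\tau)$; Example 2 shows that
it would have to distinguish $\tau$ from $\tau+1$. Theorem \ref{th3}
also leaves out tails of $\tau$ such as $e^{-x/\ln x}$, to which
Theorems \ref{th1}, \ref{th2} and \ref{th4} still apply.

The idea of integrating a tail inequality against a weight comes from
\cite{Rudin,FK,DFK2,DFK1}. We use truncated exponential weights and
combine them with Lindeberg's replacement method. Sections 2 and 3
contain the resulting estimates. Theorems \ref{th2}, \ref{th3} and
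\ref{th4} are proved in Sections 4, 5 and 6, and Section 7 gives the
two examples.

\bigskip
{\bf 2. Comparison of generalised moments.}
Write $D(x)=\P\{S_\tau>x\}$ and $H(x)=\P\{T_\tau>x\}$. The letter $C$
denotes constants that may change from line to line. For $\gamma,t>0$
put
$$
\chi(y)=e^{\gamma\min(y,t)},\qquad y\ge0.
$$
This function is non-decreasing and $\chi(y+z)\le\chi(y)\chi(z)$. We
pass between moments and tails by the formula
$\E\phi(X)=\phi(0)+\int_0^\infty\phi'(y)\P\{X>y\}dy$. Given $\phi$, let
$r(w)=\E\phi(w+\xi)-\E\phi(w+\eta)$. Replacing the summands one at a
time, we get
\begin{equation}\label{repl}
\E\phi(S_n)-\E\phi(T_n)=\sum_{j=0}^{n-1}\E r(W_j),
\qquad W_j=S_j+T_n-T_{j+1}.
\end{equation}

\begin{Lemma}\label{l1}
Let {\rm(\ref{match})} hold and let
$\Psi(y)=\int_0^y\frac{(y-v)^{m-1}}{(m-1)!}f(v)\,dv$.

{\rm(i)} If $f=\chi$ and $\E\Psi(\xi)=\E\eta^m/m!<\infty$, then
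$\E\Psi(S_n)\le\E\Psi(T_n)$ for all $n$.

{\rm(ii)} If $f$ is the indicator of $[0,t]$, then
$\E\Psi(S_n)\le\E\Psi(T_n)+n\E\Psi(\xi)$ for all $n$.
\end{Lemma}

\begin{proof}
By Taylor's formula,
$$
\Psi(w+u)-\sum_{j<m}\Psi^{(j)}(w)\frac{u^j}{j!}
=\int_0^u\frac{(u-v)^{m-1}}{(m-1)!}f(w+v)\,dv.
$$
By (\ref{match}), the polynomial does not contribute to $r(w)$ for
$\phi=\Psi$. In case (i) the integral lies between $\chi(w)u^m/m!$ and
$\chi(w)\Psi(u)$. The upper estimate for $u=\xi$ and the lower one for
$u=\eta$ give $r(w)\le0$. In case (ii) the integral lies between $0$
and $\Psi(u)$, so $r(w)\le\E\Psi(\xi)$. Now apply (\ref{repl}).
\end{proof}

\medskip
{\bf 3. Replacement of summands under smooth weights.}
In this section $m\ge2$. Fix a smooth non-decreasing function $\omega$
equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and put
$$
\psi(y)=\gamma^{1-m}\int_0^y
e^{\gamma v}\omega(\gamma v-1)\omega(\gamma t-\gamma v)\,dv,
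\qquad V=1+\gamma^m\psi.
$$
The derivative $\psi'$ vanishes outside $[1/\gamma,t]$ and equals
$\gamma^{1-m}e^{\gamma y}$ on $[2/\gamma,t-1/\gamma]$. On the latter
interval $V(y)\ge1+e^{\gamma y}-e^2\ge e^{\gamma y-2}$. Since $V$ is
non-decreasing and $V\ge1$, it follows that
\begin{equation}\label{V}
e^{-3}\chi\le V\le\chi.
\end{equation}
In particular,
\begin{equation}\label{large}
\gamma^{-m}\chi(u)\le C(u^m+\psi(u))\quad\mbox{for }u>1/(2\gamma).
\end{equation}

\begin{Lemma}\label{l2}
Let $R=-\ln\F$. If $R(t)+5\le t$, then $\E\psi(\xi)=1$ for some
$\gamma$ with $1<\gamma t<R(t)+5$.
\end{Lemma}

\begin{proof}
The expectation is continuous in $\gamma$ and vanishes at $\gamma=1/t$.
At $\gamma=(R(t)+5)/t\le1$ it is at least
$\psi(t)\F(t)\ge(e^{R(t)+2}-1)e^{-R(t)}>1$, by (\ref{V}).
\end{proof}

Consider a sequence of pairs $(\gamma,t)$ with $\gamma\to0$ and
$t\to\infty$; we omit its index. Call a corresponding sequence of
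functions $\phi\in C^m[0,\infty)$ {\it admissible} if each $\phi$
vanishes on $[0,1/\gamma]$, is constant on $[t,\infty)$, and satisfies
$$
|\phi^{(j)}|\le K\gamma^{j-m}\chi,\qquad 0\le j\le m,
$$
with the same $K$ throughout. The functions $\psi$ are admissible.

\begin{Proposition}\label{prop}
Let {\rm(\ref{match})} hold and let $\E\xi^m$ and $\E\eta^m$ be finite.
Suppose that $\gamma^mt$, $\E\psi(\xi)$ and $\E\psi(\eta)$ are bounded
along the sequence. Then, for admissible $\phi$,
$$
\bigl|\E\phi(S_\tau)-\E\phi(T_\tau)
-\E\tau\,(\E\phi(\xi)-\E\phi(\eta))\bigr|
\le C\gamma^mt\,\E\psi(T_\tau)+o(1).
$$
\end{Proposition}

\begin{proof}
{\it One step.} We have
$$
\Bigl|\phi(w+u)-\sum_{j<m}\phi^{(j)}(w)\frac{u^j}{j!}\Bigr|
\le C\chi(w)(u^m+\psi(u)).
$$
For $u\le1/\gamma$ this is Taylor's formula. For $u>1/\gamma$, estimate
the terms separately, using (\ref{large}) and $\gamma^{j-m}u^j\le u^m$.
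By (\ref{match}), it follows that
\begin{equation}\label{step}
|r(w)|\le C\chi(w)\ \mbox{ for }w<t,\qquad r(w)=0\ \mbox{ for }w\ge t.
\end{equation}

{\it A bound for all $n$.} Apply (\ref{step}) to $\psi$. By (\ref{V})
and the monotonicity of $V$,
$$
\E V(w+\xi)\le\E V(w+\eta)+C\gamma^m\chi(w)
\le(1+C\gamma^m)\E V(w+\eta).
$$
Iterating, we obtain $\E\chi(W_j)\le e^3(1+C\gamma^m)^n\E V(T_n)$.
Put $\rho=\max(\E e^{-\xi},\E e^{-\eta})<1$ and choose $\kappa$ with
$e^{2/\kappa}\rho\le1$. If $n\le\kappa t$, the factor $(1+C\gamma^m)^n$
is bounded, so
$$
\sum_{j<n}\E\chi(W_j)\le Cn(1+\gamma^m\E\psi(T_n))
\le Cn+C\gamma^mt\,\E\psi(T_n).
$$
If $n>\kappa t$ and $\gamma\le1$, then
$\E\{\chi(W_j);W_j<t\}\le e^{\gamma t}e^t\rho^{n-1}\le1/\rho$.
In both cases (\ref{repl}) and (\ref{step}) give
\begin{equation}\label{alln}
|\E\phi(S_n)-\E\phi(T_n)|\le Cn+C\gamma^mt\,\E\psi(T_n).
\end{equation}

{\it Fixed $n$.} By (\ref{large}), $\E\chi(\xi)\to1$ and
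$\E\chi(\eta)\to1$. Hence $\E\chi(W_j)\to1$ and, for fixed $M$,
$$
\E\{\chi(W_j);W_j>M\}\le\P\{W_j>M\}+o(1).
$$
For $w\le M$ and small $\gamma$, the difference $\phi(w+u)-\phi(u)$
vanishes when $u\le1/(2\gamma)$. Otherwise its modulus is at most
$CM\gamma(u^m+\psi(u))$, again by (\ref{large}). So $r(w)-r(0)\to0$
uniformly in $w\le M$. Using (\ref{step}) and letting $M\to\infty$, we
find $\E r(W_j)-r(0)\to0$.

Therefore the numbers
$$
\bigl(|\E\phi(S_n)-\E\phi(T_n)-nr(0)|-C\gamma^mt\,\E\psi(T_n)\bigr)^+
$$
tend to zero for each $n$, and are at most $Cn$ by (\ref{alln}). Average
over $\tau$ and use dominated convergence.
\end{proof}

\medskip
{\bf 4. Proof of Theorem \ref{th2}.}
We may assume $L<\infty$. Then every moment which is finite for $\xi$ is
finite for $T_\tau$, and hence for $\eta$. If the conclusion fails,
then for some $\eps>0$ the function
$$
Z=D-H-(\E\tau+\eps)\F
$$
is eventually non-negative.

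{\it Case} (i). For each $t$ choose $\gamma>0$ so that the condition of
Lemma \ref{l1}(i) holds. This is possible because $\E\Psi(\xi)$
increases continuously in $\gamma$ from $\E\xi^m/m!$ to infinity. Since
$\xi$ is heavy-tailed, $\gamma\to0$ as $t\to\infty$. By the lemma,
$$
\int_0^\infty\Psi'(y)Z(y)\,dy\le-(\E\tau+\eps)\E\eta^m/m!.
$$
On the other hand, $\Psi'(y)\to y^{m-1}/(m-1)!$ locally uniformly, and
(\ref{match}) gives
$\E S_\tau^m-\E T_\tau^m=\E\tau(\E\xi^m-\E\eta^m)$. By Fatou's lemma,
the lower limit of the left side is at least
$$
\int_0^\infty\frac{y^{m-1}}{(m-1)!}Z(y)\,dy
=-(\E\tau\,\E\eta^m+\eps\E\xi^m)/m!.
$$
This contradicts $\E\xi^m<\E\eta^m$.

{\it Cases} (ii) {\it and} (iii) {\it with} $\E\xi^m=\infty$. Take
$\Psi$ from Lemma \ref{l1}(ii). It is $O(y^{m-1})$ for fixed $t$, so
$\E\Psi(\xi)$ and $\E\Psi(T_\tau)$ are finite, and
$$
\int_0^\infty\Psi'(y)Z(y)\,dy\le-\eps\E\Psi(\xi)\to-\infty
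\quad\mbox{as }t\to\infty.
$$
But the integral is bounded below, because $0\le\Psi'(y)\le y^{m-1}$
and $Z$ is eventually non-negative.

{\it Cases} (ii) {\it and} (iii) {\it with} $\E\xi^m<\infty$. There is a
sequence $t\to\infty$ along which $R(t)/t^{1-1/m}$ tends to zero in case
(ii) and is bounded in case (iii). Choose $\gamma$ by Lemma \ref{l2}.
Then $\gamma\to0$, while $\gamma^mt$ tends to zero or is bounded,
respectively. Since $\E\psi(\xi)=1$ and $\psi'$ vanishes on
$[0,1/\gamma]$,
\begin{equation}\label{avg}
\liminf\E\psi(S_\tau)\ge\ell
\end{equation}
and $\E\psi(T_\tau)\le L+o(1)$. Also
$\E\psi(\eta)\le\E\psi(T_\tau)/\P\{\tau\ge1\}$ is bounded.
Proposition \ref{prop} with $\phi=\psi$ gives
$$
\E\psi(S_\tau)\le\E\tau+L+C\gamma^mtL+o(1).
$$
The third term tends to zero in both cases, so $\ell\le\E\tau+L$.
Theorems \ref{th2} and \ref{th1} are proved.

\bigskip
{\bf 5. Proof of Theorem \ref{th3}.}
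Considering the largest summand shows that, for fixed $N$,
\begin{equation}\label{low}
\P\{S_\tau>x,\tau\le N\}\ge(\E\{\tau;\tau\le N\}+o(1))\F(x).
\end{equation}

{\it Proof of} (i). Let $\Lambda=\liminf\P\{a\tau>x\}/\F(x)$. As in
\cite[Section 1]{DFK3}, the law of large numbers gives
$\P\{S_\tau>x,\tau>N\}\ge(1+o(1))\P\{c\tau>x\}$ for $c<a$. Add
(\ref{low}), and let $N\to\infty$ and $c\uparrow a$. By intermediate
regular variation, $\ell\ge\E\tau+\Lambda$.

For the converse assume $\Lambda<\infty$, and take $t\to\infty$ with
$\P\{a\tau>t\}/\F(t)\to\Lambda$. Since
$\P\{\tau>x\}/\P\{\tau>2x\}$ is bounded, there is $p$ such that
\begin{equation}\label{potter}
\P\{\tau>y\}\le C(x/y)^p\,\P\{\tau>x\},\qquad 1\le y\le x.
\end{equation}
In particular, $\xi$ is heavy-tailed. Fix $c>a$ and define $\gamma>0$ by
$$
\int_0^te^{\gamma y}\F(y)\,dy=c.
$$
Then $\gamma\to0$. Also $\gamma t\to\infty$, since otherwise dominated
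convergence would give $c=a$. We have
$\E\chi(\xi)=1+\gamma c\le e^{\gamma c}$, so
$\E\chi(S_n)\le\min(e^{\gamma cn},e^{\gamma t})=\chi(cn)$. Hence
\begin{equation}\label{first}
\int_0^te^{\gamma y}D(y)\,dy\le\int_0^te^{\gamma y}\P\{c\tau>y\}\,dy.
\end{equation}
Fix $\eps\in(0,1)$ and split the last integral at $1/\gamma$ and
$(1-\eps)t$. The first part tends to $c\E\tau$ by dominated convergence.
By (\ref{potter}) and the inequality $(e^{\gamma t}-1)\F(t)\le\gamma c$,
the second part is at most
$$
C(\gamma t)^p\,\F(t)\,\gamma^{-1}e^{(1-\eps)\gamma t}
\le C(\gamma t)^pe^{-\eps\gamma t}\to0.
$$
Put $b=\limsup\P\{c\tau>(1-\eps)x\}/\P\{a\tau>x\}$. On $[(1-\eps)t,t]$
we have $\P\{c\tau>y\}\le(b\Lambda+o(1))\F(y)$, so the third part is at
most $b\Lambda(c-a)+o(1)$.

If $\ell'<\ell$, then $D-\ell'\F$ is eventually non-negative. Fatou's
lemma and (\ref{first}) give
$$
a(\E\tau-\ell')\le\liminf\int_0^te^{\gamma y}(D(y)-\ell'\F(y))\,dy
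\le c(\E\tau-\ell')+b\Lambda(c-a).
$$
Thus $\ell\le\E\tau+b\Lambda$. Since $b\to1$ as $c\downarrow a$ and
$\eps\downarrow0$, part (i) follows.

\medskip
For part (ii), rescale $\xi$ and $\eta$ so that $a=1$. We need two
lemmas, both under the hypotheses of (ii).

\begin{Lemma}\label{l3}
We have $-\ln H(x)\sim g(x)$. Moreover, there are $\delta>0$ and
$\beta'<1$ such that, as $t\to\infty$ and uniformly in
$s\in[(1-\delta)t,t]$,
$$
H(s)\le(1+o(1))H(t)\exp(\beta'(t-s)g(t)/t).
$$
\end{Lemma}

\begin{proof}
By the law of large numbers and Hoeffding's inequality, for each
$\eps\in(0,1)$ there is $\alpha>0$ with
$$
(1+o(1))\P\{\tau>(1+\eps)x\}\le H(x)\le\P\{\tau>(1-\eps)x\}+e^{-\alpha x}.
$$
The first claim follows, since $g$ is non-decreasing and $g(x)/x$
eventually decreases to zero.

Choose $\delta\in(0,1/3)$ with $\beta'=\beta(1+\delta)/(1-3\delta)<1$.
Let $\nu=\min\{n:T_n>s\}$ and
$k=\lceil(1+\delta)(t-s)+\sqrt{t/g(t)}\,\rceil$. Then
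$H(s)=\P\{\tau\ge\nu\}$, and by the strong Markov property
$$
H(t)\ge\P\{\tau\ge\nu+k\}\P\{T_k>t-s\}=(1+o(1))\P\{\tau\ge\nu+k\}.
$$
The event $\{\nu\le(1-2\delta)t\}$ has exponentially small probability,
which is $o(H(t))$. For $v\ge(1-3\delta)t$,
$$
g(v+k)-g(v)\le\frac{\beta kg(v)}{v}\le\frac{\beta kg(t)}{(1-3\delta)t}
\le\beta'(t-s)\frac{g(t)}t+o(1).
$$
Conditioning on $\nu$ and taking $v=\nu-1$ proves the second claim.
\end{proof}

\begin{Lemma}\label{l4}
Let $t\to\infty$ and $\gamma\to0$ so that
$\theta=\gamma^{-m}e^{\gamma t}H(t)$ is bounded. Then
$\E\psi(T_\tau)\le C\theta+o(1)$.
\end{Lemma}

\begin{proof}
We have $\gamma t\le(1+o(1))g(t)$ and
$$
\E\psi(T_\tau)\le\int_{1/\gamma\le y\le t}\gamma^{1-m}e^{\gamma y}H(y)\,dy.
$$
On the range of integration, $\gamma^{1-m}\le y^{m-1}$ and
$$
\gamma y\le\frac{\gamma t}{g(t)}\Bigl(\frac yt\Bigr)^{1-\beta}g(y).
$$
Fix $\beta''\in(\beta',1)$. If $y\le(1-\delta)t$, or if
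$\gamma t\le\beta''g(t)$, the coefficient of $g(y)$ is bounded away
from $1$. The integrand is then at most $y^{m-1}e^{-\eps g(y)}$ for
some fixed $\eps>0$. This function is integrable, so the contribution
is $o(1)$. There remains the range $y>(1-\delta)t$ when
$\gamma t>\beta''g(t)$. By Lemma \ref{l3}, it contributes at most
$2\gamma\theta\int_0^\infty e^{-\gamma(1-\beta'/\beta'')z}dz=C\theta$.
\end{proof}

{\it Proof of} (ii). Now let $\Lambda=\liminf H(x)/\F(x)$. All moments
of $\tau$ and $T_\tau$ are finite. If $\E\xi^m=\infty$, then $\Lambda=0$,
and $\ell=\E\tau$ by Rudin's theorem. So assume $\E\xi^m<\infty$. Since
$\eta$ is bounded, $\E\phi(\eta)=0$ for admissible $\phi$ and small
$\gamma$.

Suppose first that $\Lambda=0$, and take $t\to\infty$ with
$H(t)=o(\F(t))$. Then $R(t)=o(t^{1-1/m})$, so Lemma \ref{l2} provides
$\gamma>1/t$ with $\E\psi(\xi)=1$ and $\gamma^mt\to0$. By (\ref{V}),
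$$
\gamma^{-m}e^{\gamma t}\F(t)\le e^3(t^m+\psi(t))\F(t)\le C.
$$
Hence $\theta\to0$, and $\E\psi(T_\tau)\to0$ by Lemma \ref{l4}.
Proposition \ref{prop} gives $\E\psi(S_\tau)\to\E\tau$, and
$\ell=\E\tau$ by (\ref{avg}).

Suppose now that $\Lambda\in(0,\infty]$, so that $\F\le CH$. Fix
$\eps>0$ and let $s,t\to\infty$ with $t-s\sim\eps t/g(t)$; either of
the two sequences may be prescribed. By Lemma \ref{l3},
$$
H(s)\le(e^\eps+o(1))H(t).
$$
For large $t$, the equation $\theta=1$ has a root $\gamma\in(m/t,1)$,
and $\gamma t=-\ln H(t)+O(\ln t)\sim g(t)$. Thus $\gamma^mt\to0$ and
$\gamma(t-s)\to\eps$. By Lemma \ref{l4}, $\E\psi(T_\tau)$ is bounded,
and therefore so is $\E\psi(\xi)$. Since
$1/H(t)=\gamma^{-m}e^{\gamma t}$, the functions
$$
\phi(y)=\frac1{H(t)}\,\omega\Bigl(\frac{y-s}{t-s}\Bigr)
$$
are admissible. Proposition \ref{prop} gives
$$
D(t)\le H(s)+\E\tau\F(s)+o(H(t)).
$$
If $\Lambda<\infty$, choose $t$ with $H(t)/\F(t)\to\Lambda$. As
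$\F(s)\le(1/\Lambda+o(1))H(s)$, we obtain
$\ell\le e^\eps(\Lambda+\E\tau)$.

For the lower bound, let $s\to\infty$ arbitrarily and apply Proposition
\ref{prop} to the counting variable $\tau{\bf I}\{\tau>N\}$. Since
$\eta$ is bounded, this gives
$$
\P\{S_\tau>s,\tau>N\}\ge(1+o(1))H(t)\ge(e^{-\eps}+o(1))H(s).
$$
Adding (\ref{low}), we get $\ell\ge e^{-\eps}\Lambda+\E\{\tau;\tau\le N\}$.
Letting $N\to\infty$ and $\eps\downarrow0$ finishes the proof of
Theorem \ref{th3}.

\bigskip
{\bf 6. Proof of Theorem \ref{th4}.}
Put $B(x)=\P\{S_\tau^{[h(x)]}>x\}$. The event
$\{\max_{i\le\tau}\xi_i>x\}$ has probability $(\E\tau+o(1))\F(x)$. Its
intersection with $\{S_\tau^{[h(x)]}>x\}$ has probability at most
$\F(x)\E\{\tau;S_{\tau-1}>x-h(x)\}=o(\F(x))$. Both events imply
$S_\tau>x$, so the lower limit is at least $1$.

For the upper bound, take large $s<t$ and $\gamma>0$, put $u=h(s)$, and
define
\begin{align*}
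J&=\int_s^t\chi'(y)D(y)\,dy,\qquad
I=\chi(u)\F(u)+\int_u^s\chi'(y)\F(y)\,dy,\\
M&=\E\{\tau\chi(S_{\tau-1});S_{\tau-1}^{[u]}\le t\}.
\end{align*}
For $y\in[s,t]$ we have $D(y)-B(y)\le\P\{S_\tau>y\ge S_\tau^{[u]}\}$,
and on this event some summand exceeds $u$. Summing over its position
and using the submultiplicativity of $\chi$, we obtain
$$
\int_s^t\chi'(y)(D(y)-B(y))\,dy\le M\,\E\{\chi(\xi);\xi>u\}
=M\Bigl(I+\int_s^t\chi'(y)\F(y)\,dy\Bigr).
$$
If $D\ge(1+\eps)(\E\tau\F+B)$ on $[s,t]$, it follows that
$$
1\le\frac{\max(1,M/\E\tau)}{1+\eps}+\frac{MI}J.
$$
So it suffices to find arbitrarily large $s$, with suitable $t$ and
$\gamma$, for which $(M-\E\tau)^+$ and $I/J$ are as small as we please.
Note that $\F\le D/\P\{\tau\ge1\}$.

{\it Case 1: some moment of $S_\tau$ is infinite, and $h(x)=\delta x$.}
There is a sequence $t\to\infty$ with $D(\delta t/2)\le CD(t)$, for
otherwise $D$ would decay faster than every power. Take $s=t/2$ and
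$\gamma=K/t$ with $K$ fixed. By dominated convergence,
$M\le\E\tau+o(1)$. Moreover,
$$
I\le\chi(s)\F(u)\le Ce^{K/2}D(t),\qquad J\ge(e^K-e^{K/2})D(t),
$$
where $C$ does not depend on $K$. It remains to take $K$ large.

{\it Case 2: all moments of $S_\tau$ are finite.} Since $B$ increases
with $h$, we need only consider $h(x)=x^\delta$. Put $Q=-\ln D$. Then
$Q(y)/\ln y\to\infty$, and $\liminf Q(y)/y=0$ because $S_\tau$ is
heavy-tailed. Fix $A\ge e$ with $Q(y)\ge5\ln y$ for $y\ge A$. For large
$k$ put
$$
x_k=2^{2^k},\qquad\gamma_k=\inf_{A\le y\le x_k}\frac{Q(y)-4\ln y}{y}.
$$
Then $\gamma_k\ge1/x_k$ and $\gamma_k\downarrow0$. For infinitely many
$k$,
\begin{equation}\label{drop}
\gamma_k-\gamma_{k+1}\ge\min(\gamma_k/2,\,x_k^{-\delta/2}).
\end{equation}
Indeed, otherwise $2^k\gamma_k$ would be bounded away from zero, while
$\gamma_k\le\sum_{i\ge k}x_i^{-\delta/2}=o(2^{-k})$.

For such $k$ take $s=x_k-1$, $t=x_{k+1}=x_k^2$ and $\gamma=\gamma_{k+1}$.
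Since $\gamma<\gamma_k$, there is $y_0\in(x_k,t]$ with
$Q(y_0)-4\ln y_0\le\gamma y_0+1$. Integrating over $[y_0-1,y_0]$ gives
$J\ge\gamma e^{-\gamma-1}t^{-4}\ge e^{-2}t^{-5}$. For $y\in[u,s]$ we
have $Q(y)\ge\gamma_ky$, so (\ref{drop}) yields
$$
Q(y)-\gamma y\ge(1-\gamma/\gamma_k)Q(y)
\ge\min(Q(u)/2,\,x_k^{-\delta/2}u).
$$
The right side divided by $\ln t$ tends to infinity. Hence $I$ decays
faster than every power of $t$, and $I/J\to0$.

It remains to estimate
$$
M-\E\tau\le\E\{\tau(\chi(S_{\tau-1})-1);S_{\tau-1}^{[u]}\le t\}.
$$
Put $\rho=\E e^{-\min(\xi,1)}<1$ and choose $\kappa$ with
$e^{2/\kappa}\rho<1$. The event $\{\tau\le\kappa\min(S_{\tau-1},t)\}$
contributes at most
$$
\kappa\E\min(S_\tau,t)(\chi(S_\tau)-1)
\le2\kappa\gamma\int_0^tye^{\gamma y}D(y)\,dy=O(\gamma),
$$
because $e^{\gamma y}D(y)\le y^{-4}$ on $[A,t]$. On the complement,
with $\tau=n$, we have $\chi(S_{n-1})\le e^{\gamma n/\kappa}$ and
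$S_{n-1}^{[1]}\le S_{n-1}^{[u]}\le\min(S_{n-1},t)<n/\kappa$. By the
exponential Chebyshev inequality, this part contributes at most
$$
\sum_{n\ge1}n(e^{\gamma n/\kappa}-1)e^{n/\kappa}\rho^{n-1}\to0.
$$
Theorem \ref{th4} is proved.

\bigskip
{\bf 7. Sharpness of the conditions.}
The first example extends the one given in \cite{DFK3} for Weibull
tails with parameter greater than $1/2$.

\medskip
{\it Example 1. Let $f(x)/\sqrt x\to\infty$. There are a heavy-tailed
$\xi$ with $\E e^{f(\xi)}=\infty$ and a $\tau$ such that
$\P\{a\tau>x\}=o(\F(x))$, but $\ell=\infty$.}

Take a continuous non-decreasing unbounded $w\ge0$ with
$w(x)\le\min(f(x)/\sqrt x,x^{1/4})$ for large $x$. Put
$$
\F(x)=e^{-w(x)\sqrt x},\qquad\P\{\tau>n\}=\F(a(n+1))e^{-w(an)}.
$$
Then $\xi$ is heavy-tailed, all its moments are finite, and
$\P\{a\tau>x\}=o(\F(x))$. Also $\E e^{f(\xi)}=\infty$, since
$\E(1/\F(\xi))=\infty$. Let $y=x-4\sqrt x$ and
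$n=\lfloor y/a\rfloor-1$. By the central limit theorem,
$\P\{S_n>x\}$ is bounded away from zero. As $\sqrt y\le\sqrt x-2$,
$$
\P\{\tau>n\}\ge e^{-w(y)(\sqrt y+1)}\ge e^{w(x)}\F(x).
$$
Hence $D(x)/\F(x)\ge\P\{\tau>n\}\P\{S_n>x\}/\F(x)\to\infty$.

\medskip
{\it Example 2. There are a heavy-tailed $\xi$ and a $\tau$ for which
{\rm(\ref{main})} holds, whereas}
$$
\lim_{x\to\infty}\frac{\P\{S_{\tau+1}>x\}}{\F(x)}=\infty
\quad\mbox{\it and}\quad
\liminf_{x\to\infty}\frac{\P\{c(\tau+1)>x\}}{\F(x)}=0
\ \mbox{\it for every }c>0.
$$

Let $t_1=2$, $t_{j+1}=t_j^{2t_j}$, and
$$
\P\{\tau=t_j\}=t_j^{-3},\qquad\P\{\xi=t_j\}=t_j^{-4},\qquad
\P\{\xi=t_j^2+1\}=t_j^{-5t_j}.
$$
Place the remaining mass of $\tau$ at $0$ and that of $\xi$ at $1$.
Both means are finite and $\E\xi^4=\infty$. We have
$\F(x)\sim t_j^{-5t_j}$ on $[t_j,t_j^2+1)$ and
$\F(x)\sim t_{j+1}^{-4}$ on $[t_j^2+1,t_{j+1})$. Moreover,
$\P\{\tau>t_j\}\sim t_j^{-6t_j}=o(\F(t_j^2))$, which proves the claim
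about the lower limit.

The event $S_\tau>t_j^2$ requires either $\tau>t_j$ or a summand
exceeding $t_j^2$. So $D(t_j^2)\le(\E\tau+o(1))\F(t_j^2)$, and
(\ref{main}) holds. For $x\in[t_j,t_j^2+1)$, the event that $\tau=t_j$
and the first $t_j+1$ summands all equal $t_j$ gives
$\P\{S_{\tau+1}>x\}\ge t_j^{-4t_j-7}$. For $x\in[t_j^2+1,t_{j+1})$, the
event $\tau=t_{j+1}$ gives $\P\{S_{\tau+1}>x\}\ge t_{j+1}^{-3}$. In both
ranges the ratio to $\F(x)$ tends to infinity.

Thus the upper limits in Theorems \ref{th1} and \ref{th2} cannot be
replaced by lower limits, and the regularity of $\tau$ cannot be
dropped from Theorem \ref{th3}.

\renewcommand{\refname}{\normalsize References}
\end{document}
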